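\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ot}{\otimes}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\pa}{\partial}

\title{The complexity of Pfaffians of quantum and right-quantum matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a question of Pak and Soskin: does their polynomial-size branching program for the determinant of a right-quantum matrix have an analogue for the Pfaffian? For programs whose input is the associated skew-symmetric matrix, we show that it does not. The smallest homogeneous program for a matrix of size $2n$ has exactly $2^{2n-1}$ vertices, and skew circuits also need exponential size. In the other direction, a Cramer rule in the quantum exterior algebra yields programs of size $n^3+1$ for the quantum Pfaffian, for every $q\neq0$, and skew circuits of size $O(n^4)$ for Cartier--Foata matrices. The examples include the Pfaffians in the center of $U(\mathfrak o_{2n})$ and in the Feigin--Frenkel center.
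\end{abstract}

\section*{Introduction}

Let $\Bbbk$ be a field of characteristic zero and $B=(b_{ij})$ a skew-symmetric matrix of size $2n$ with entries in a $\Bbbk$-algebra $\A$. Its Pfaffian is
\begin{equation}\label{eq:pf}
\Pf(B)=\frac1{2^n\,n!}\sum_{\sigma\in\mathbb S_{2n}}\sgn(\sigma)\,
b_{\sigma(1)\sigma(2)}\cdots b_{\sigma(2n-1)\sigma(2n)}.
\end{equation}
Equivalently, put $\Omega=\sum_{i<j}b_{ij}x_ix_j$, where the $x_i$ generate an exterior algebra and commute with $\A$. Then $\Pf(B)$ is the coefficient of the volume element $x_1\cdots x_{2n}$ in $\Omega^n/n!$.

When $\A$ is commutative, the determinant and the Pfaffian are computed by algebraic branching programs of polynomial size, built from sequences of closed walks \cite{MV,MSV,Ro}. Without commutativity this usually fails. The determinant needs exponential programs over the free algebra \cite{Ni}, and even over $2\times2$ matrices \cite{CS}. Pak and Soskin \cite{PS} recently found a remarkable exception. A matrix $A=(a_{ij})$ is called \emph{right-quantum}, or a Manin matrix \cite{Ma,CFR}, if
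\begin{equation}\label{eq:RQ}
[a_{ki},a_{lj}]=[a_{kj},a_{li}]\qquad\text{for all }i,j,k,l.
\end{equation}
They proved that the closed-walk method computes the Cayley determinant of these matrices and of their $q$-deformations. In \cite[\S10]{PS} they ask for an extension to the Pfaffian of right-quantum matrices.

A right-quantum matrix that is itself skew-symmetric has commuting entries. The matrix to consider is therefore $B=A-A^{T}$, and its Pfaffian has a row-ordered expansion like that of the Cayley determinant, see Proposition \ref{prop:RQ}. As in the commutative algorithms, we take the input of a program to be the skew-symmetric matrix $B$. We address three problems:
\begin{enumerate}
\item[$(a)$] find the complexity of $\Pf(A-A^T)$ for a right-quantum matrix $A$;
\item[$(b)$] decide whether it drops for Cartier--Foata matrices, the simplest class treated in \cite{PS};
\item[$(c)$] compute efficiently the Pfaffians that occur in quantum groups and enveloping algebras.
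\end{enumerate}
Theorem \ref{thm:lower} solves $(a)$ for branching programs and answers the question negatively in this model. The bounds are unconditional, exponential, and exact for homogeneous programs. They also cover skew circuits, which may multiply by an entry on either side. Theorem \ref{thm:CF} gives skew circuits of polynomial size in case $(b)$. Thus the Pfaffian distinguishes two classes of matrices whose determinants are computed by the same program. Theorem \ref{thm:quantum} and Proposition \ref{prop:o} give branching programs of cubic size in case $(c)$, with no restriction on $q\ne0$.

The question in \cite{PS} does not specify the input. Our lower bounds do not apply to programs that read $a_{ij}$ and $a_{ji}$ separately, nor to unrestricted circuits. We leave these variants open, see Question \ref{q:open}.

The rank method behind the lower bounds is due to Nisan \cite{Ni}, and its form for skew circuits to Limaye, Malod and Srinivasan \cite{LMS}. It cannot be applied directly here, because a program may exploit the relations \eqref{eq:RQ}, as the one for the determinant does. We get around this by constructing a right-quantum matrix whose noncommutative relations are all absorbed by its symmetric part.

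The quantum Pfaffian was studied by Noumi \cite{No}, Strickland \cite{St}, and Jing and Zhang \cite{JZ}. Expansions of Laplace type for it are known; we prove the one we need, for all $q$. The Pfaffian in $U(\mathfrak o_{2n})$ appears in \cite{MN,IU}, and we use the exterior calculus of Itoh and Umeda \cite{IU} for it. For commuting entries, our recursion is a version of the closed-walk algorithms of \cite{MSV,Ro}.

Section \ref{sec:prelim} fixes the models of computation and the algebras involved. Section \ref{sec:main} introduces Cramer systems and the test matrix, and then proves Theorems \ref{thm:lower}, \ref{thm:CF} and \ref{thm:quantum}. Section \ref{sec:examples} contains examples.

\section{Preliminaries: programs, forms and matrices}\label{sec:prelim}

Algebras are associative and unital, and $[m]=\{1,\dots,m\}$. The field $\Bbbk$ is arbitrary in the statements that involve a parameter $q\in\Bbbk^\times$. Whenever \eqref{eq:pf} or \eqref{eq:RQ} is used, $\Bbbk$ has characteristic zero.

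\subsection{Branching programs and skew circuits}

Consider noncommuting variables $z_{ij}$, $1\le i<j\le 2n$.

\begin{definition}
An \emph{algebraic branching program} (ABP) is a finite directed acyclic graph with a source and a sink, whose edges are labelled by affine forms in the variables. It computes the sum, over all paths from the source to the sink, of the ordered product of the labels. Its size is the number of vertices. It is \emph{homogeneous} if the labels are linear and the vertices are arranged in levels, with every edge going from one level to the next, and with the source and the sink alone in the first and last levels.

A \emph{skew circuit} is a sequence of gates. Each gate is an input (a variable or a scalar), a sum of two earlier gates, or a product of two earlier gates of which at least one is an input. It computes the polynomial at its last gate. Its size is the number of gates.
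\end{definition}

We say that a program or circuit \emph{computes $p\in\A$ from $B$} if its polynomial $f$ satisfies $f(B)=p$, where $f(B)$ is obtained by substituting $b_{ij}$ for $z_{ij}$. The polynomial $f$ is otherwise arbitrary. Write $f^{(d)}$ for its homogeneous component of degree $d$. The following decompositions are those of \cite{Ni,LMS}.

\begin{lemma}\label{lem:cut}
Let $1\le d\le n$.
\begin{enumerate}
\item[$(a)$] If an ABP of size $S$ computes $f$, then $f^{(n)}=\sum_{s=1}^Sg_sh_s$ with $g_s$ and $h_s$ homogeneous of degrees $d$ and $n-d$. For a homogeneous ABP with levels $0,\dots,n$, one term for each vertex of level $d$ suffices.
\item[$(b)$] If a skew circuit of size $S$ computes $f$, then $f^{(n)}$ lies in a two-sided ideal generated by $S$ homogeneous polynomials of degree $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Split each label into its constant and linear parts and expand. Cut every resulting term just after the edge that supplies its $d$-th variable, and group the terms by the endpoint of that edge.

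$(b)$ Let $I$ be the ideal generated by the components of degree $d$ of all the gates. We show by induction on the gates that their components of degree $e>d$ also lie in $I$. For an input gate these vanish, and sums cause no difficulty. For a product gate, such a component is either a scalar multiple of a component of degree $e$ of an earlier gate, or the product of a variable with a component of degree $e-1\ge d$ of an earlier gate.
\end{proof}

\subsection{The quantum exterior algebra}

Let $\Lambda=\Lambda_q$ be generated by $x_1,\dots,x_{2n}$ with relations $x_i^2=0$ and $x_jx_i=-q\,x_ix_j$ for $i<j$. The increasing products $x_I$, $I\subseteq[2n]$, form a basis. Put $\nu(I,j)=|\{i\in I:i<j\}|$. Then $x_jx_I=(-q)^{\nu(I,j)}x_{I\cup j}$ for $j\notin I$. Define linear operators $\pa_j$ by
\[
\pa_jx_I=(-q)^{\nu(I,j)}x_{I\setminus j}\quad\text{if }j\in I,\qquad \pa_jx_I=0\quad\text{if }j\notin I.
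\]
For $q=1$ these are the usual odd derivations. We also write $x_j$ for left multiplication by $x_j$, and extend all these operators to $\A\ot\Lambda$.

\begin{lemma}\label{lem:clifford}
The following identities of operators hold:
\begin{align}
&\pa_i^2=0,\qquad \pa_i\pa_j=-q\,\pa_j\pa_i\quad(i<j),\label{eq:dd}\\
&\pa_ix_j=-q\,x_j\pa_i\quad(i\ne j),\qquad
\pa_ix_i=1-x_i\pa_i+(q^2-1)\sum_{m<i}x_m\pa_m.\label{eq:dx}
\end{align}
\end{lemma}

\begin{proof}
All but the last follow by comparing exponents on a basis element $x_I$. For the last one, $\pa_ix_i+x_i\pa_i$ multiplies $x_I$ by $q^{2\nu(I,i)}$, while $\sum_{m<i}x_m\pa_m$ multiplies it by $\sum_{0\le r<\nu(I,i)}q^{2r}$.
\end{proof}

We shall need a Poincar\'e lemma that involves no division by $q$-integers.

\begin{lemma}\label{lem:poincare}
Let $\omega_1,\dots,\omega_{2n}\in\A\ot\Lambda^{d-1}$ satisfy $\pa_i\omega_i=0$ and $\pa_l\omega_i=-q\,\pa_i\omega_l$ for $l<i$. Let $\Psi=\sum_{|I|=d}\psi_Ix_I$, where $\psi_I$ is the coefficient of $x_{I\setminus\min I}$ in $\omega_{\min I}$. Then $\pa_i\Psi=\omega_i$ for all $i$.
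\end{lemma}

\begin{proof}
By \eqref{eq:dd}, the elements $\epsilon_i=\omega_i-\pa_i\Psi$ satisfy the same equations as the $\omega_i$. Consider the coefficient of $x_K$ in $\epsilon_i$. If $i\in K$, it vanishes because $\pa_i\epsilon_i=0$. If $i$ is smaller than every element of $K$, it vanishes by the definition of $\Psi$. In the remaining case $i\notin K$ and $l=\min K<i$. The coefficient is then that of $x_{K\setminus l}$ in $\pa_l\epsilon_i=-q\,\pa_i\epsilon_l$. This is a multiple of the coefficient of $x_{(K\setminus l)\cup i}$ in $\epsilon_l$, which is zero by the previous case.
\end{proof}

\subsection{Right-quantum matrices}

Here $q=1$. The \emph{generic} right-quantum matrix is the matrix of generators of the algebra presented by \eqref{eq:RQ}. A matrix is \emph{Cartier--Foata} if $[a_{ki},a_{lj}]=0$ whenever $i\neq j$; such matrices are right-quantum. The conventions are those of \cite{PS}.

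\begin{prop}\label{prop:RQ}
Let $A$ be a right-quantum matrix of size $2n$.
\begin{enumerate}
\item[$(a)$] If $A$ is skew-symmetric, then its entries commute.
\item[$(b)$] In general,
\[
\Pf(A-A^T)=\sum_{\sigma(1)<\sigma(3)<\dots<\sigma(2n-1)}\sgn(\sigma)\,
a_{\sigma(1)\sigma(2)}\cdots a_{\sigma(2n-1)\sigma(2n)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
$(a)$ The commutator $[a_{ki},a_{lj}]$ is symmetric in $i,j$ and skew-symmetric in $k,i$. These two transpositions are conjugate in the group permuting $k,i,j$, so the commutator is zero.

$(b)$ Put $Z_k=\sum_ja_{kj}x_j$. Then $Z_kZ_l+Z_lZ_k=\sum_{i,j}[a_{ki},a_{lj}]x_ix_j=0$. Hence $\Omega=\sum_kx_kZ_k$ is a sum of commuting elements of square zero, and
\[
\Omega^n/n!=\sum_{k_1<\dots<k_n}x_{k_1}Z_{k_1}\cdots x_{k_n}Z_{k_n}.\qedhere
\]
\end{proof}

\subsection{Quantum skew-symmetric matrices}

\begin{definition}\cite{No,St}
A \emph{quantum skew-symmetric matrix} is a matrix $B$ with $b_{ii}=0$ and $b_{ji}=-q\,b_{ij}$ for $i<j$, such that
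\begin{equation}\label{eq:q3}
b_{ij}b_{ik}=q\,b_{ik}b_{ij},\qquad b_{ij}b_{jk}=q\,b_{jk}b_{ij},\qquad b_{ik}b_{jk}=q\,b_{jk}b_{ik}
\end{equation}
for $i<j<k$, and
\begin{equation}\label{eq:q4}
\begin{gathered}
{[b_{il},b_{jk}]}=0,\qquad [b_{ik},b_{jl}]=(q-q^{-1})\,b_{il}b_{jk},\\
[b_{ij},b_{kl}]=(q-q^{-1})(b_{ik}b_{jl}-q\,b_{il}b_{jk})
\end{gathered}
\end{equation}
for $i<j<k<l$. Its \emph{quantum Pfaffian} is
\[
\Pf_q(B)=\sum_\sigma(-q)^{\inv(\sigma)}\,b_{\sigma(1)\sigma(2)}\cdots b_{\sigma(2n-1)\sigma(2n)},
\]
where $\sigma(1)<\sigma(3)<\dots<\sigma(2n-1)$ and $\sigma(2r-1)<\sigma(2r)$ for all $r$.
\end{definition}

For $I\subseteq[2n]$ of even size, let $p_I$ be the quantum Pfaffian of the principal submatrix on $I$, with $p_\emptyset=1$. Separating the first factor gives
\begin{equation}\label{eq:firstrow}
p_{K\cup i}=\sum_{j\in K}(-q)^{\nu(K,j)}\,b_{ij}\,p_{K\setminus j}\qquad\text{for }|K|\text{ odd and }i<\min K.
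\end{equation}

\section{Cramer's rule and the complexity of the Pfaffian}\label{sec:main}

\subsection{Cramer systems}

The next definition isolates the identity on which all our algorithms rest. Coefficient by coefficient, it says that a Pfaffian can be expanded along any row, and that the expansion with the cofactors of a different row vanishes.

\begin{definition}
A \emph{Cramer system} over $\A$ consists of elements $\Psi_k\in\A\ot\Lambda^{2k}$, $0\le k\le n$, with $\Psi_0=1$, and of linear maps $L^{(k)}_{ij}:\A\to\A$ such that
\begin{equation}\label{eq:cramer}
\pa_i\Psi_k=\sum_{j}\big(L^{(k)}_{ij}\ot x_j\big)\Psi_{k-1}\qquad\text{for all }i\in[2n],\ k\in[n].
\end{equation}
Its \emph{value} is the coefficient of $x_{[2n]}$ in $\Psi_n$.
\end{definition}

Divide $[2n]$ into the pairs $\{2r-1,2r\}$, and let $\bar\jmath$ be the partner of $j$. Put $\gamma_j=1$ for $j$ odd and $\gamma_j=-q$ for $j$ even. For $1\le s\le n+1$, define a linear form $\phi_s$ on $\Lambda$ as follows: $\phi_s(x_I)=1$ if $I$ is a possibly empty union of pairs $\{2r-1,2r\}$ with $r\ge s$, and $\phi_s(x_I)=0$ otherwise. Then
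\begin{equation}\label{eq:phi}
\phi_s=\phi_{s+1}+\phi_{s+1}\pa_{2s}\pa_{2s-1},\qquad
\phi_{s+1}\circ x_j=\begin{cases}0&\text{if }j\le 2s,\\ \gamma_j\,\phi_{s+1}\pa_{\bar\jmath}&\text{if }j>2s.\end{cases}
\end{equation}
Only the case $j>2s$ needs comment. Both sides vanish on $x_K$ unless $\bar\jmath\in K$ and $K\setminus\bar\jmath$ is a union of pairs allowed by $\phi_{s+1}$. For such $K$, the difference $\nu(K,j)-\nu(K,\bar\jmath)$ is $0$ when $j$ is odd and $1$ when $j$ is even.

\begin{prop}\label{prop:rec}
Given a Cramer system, define elements of $\A$ by
\[
P_k(s)=\phi_s(\Psi_k),\qquad W_k(s,i)=\phi_{s+1}(\pa_{2s}\pa_i\Psi_k).
\]
The value of the system is $P_n(1)$. Moreover $P_0(s)=1$, $W_0(s,i)=0$, and for $k\ge1$
\begin{align}
P_k(s)&=\sum_{r=s}^nW_k(r,2r-1),\label{eq:recP}\\
W_k(s,i)&=L^{(k)}_{i,2s}\,P_{k-1}(s+1)+\sum_{j>2s}\gamma_j\,L^{(k)}_{ij}\,W_{k-1}(s,\bar\jmath).\label{eq:recW}
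\end{align}
\end{prop}

\begin{proof}
Equation \eqref{eq:recP} follows from the first identity in \eqref{eq:phi}, since $P_k(n+1)=0$ for $k\geq1$. By \eqref{eq:cramer},
\[
W_k(s,i)=\sum_jL^{(k)}_{ij}\,\phi_{s+1}(\pa_{2s}x_j\Psi_{k-1}).
\]
Now use \eqref{eq:dx} and \eqref{eq:phi}. The operator $\phi_{s+1}\pa_{2s}x_j$ is zero for $j<2s$ and equals $\phi_{s+1}$ for $j=2s$. For $j>2s$ it equals $-q\gamma_j\phi_{s+1}\pa_{\bar\jmath}\pa_{2s}$, which is $\gamma_j\phi_{s+1}\pa_{2s}\pa_{\bar\jmath}$ by \eqref{eq:dd}.
\end{proof}

\begin{corollary}\label{cor:programs}
Consider a Cramer system over $\A$ and a matrix $B$ with entries in $\A$.
\begin{enumerate}
\item[$(a)$] Suppose each $L^{(k)}_{ij}$ is left multiplication by an affine form in the $b_{lm}$, $l<m$. Then an ABP of size at most $n^3+1$ computes the value from $B$. It is homogeneous if the forms are linear.
\item[$(b)$] Suppose $B$ is skew-symmetric and $L^{(k)}_{ij}(a)=\frac12(b_{ij}a+ab_{ij})$. Then a skew circuit of size $O(n^4)$ computes the value from $B$.
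\end{enumerate}
\end{corollary}

\begin{proof}
$(a)$ Substitute \eqref{eq:recW} in \eqref{eq:recP}. For $1\le k<n$, take as level $n-k$ the $n^2$ elements $P_k(s)$ and $W_k(s,i)$ with $s\in[n]$ and $i>2s$. The source is $P_n(1)$, and the sink stands for $P_0(s)=1$. The recursions express each vertex as a left linear combination of those on the next level, and the coefficients are the labels. There are $(n-1)n^2+2\le n^3+1$ vertices.

$(b)$ The recursions have $O(n^4)$ terms, and each term costs a bounded number of gates.
\end{proof}

\subsection{A test matrix}

We now construct the right-quantum matrix used for the lower bounds. Let $\delta$ be the derivation of the free algebra $\mathcal F=\Bbbk\langle u,v,w\rangle$ with
\[
\delta(u)=0,\qquad\delta(v)=[w,v],\qquad\delta(w)=[u,v].
\]
Let $\mathcal O=\mathcal F[\tau;\delta]$ be the Ore extension, so that $[\tau,a]=\delta(a)$ for $a\in\mathcal F$. It contains $\mathcal F$ as a subalgebra. Put
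\[
(M_{\alpha\beta})=\begin{pmatrix}u&w-\tau\\ \tau&v\end{pmatrix}.
\]
The three formulas for $\delta$ say that $[M_{11},M_{21}]=0$, $[M_{12},M_{22}]=0$ and $[M_{11},M_{22}]+[M_{12},M_{21}]=0$. Consequently
\begin{equation}\label{eq:M}
[M_{\alpha\beta},M_{\alpha'\beta'}]+[M_{\alpha\beta'},M_{\alpha'\beta}]=0\qquad\text{for all }\alpha,\beta,\alpha',\beta'\in\{1,2\},
\end{equation}
the case $\alpha=\alpha'$ being automatic. Let $\G$ be the ordinary exterior algebra on the $4n$ generators $\xi^1_i=\xi_i$ and $\xi^2_i=\zeta_i$, $i\in[2n]$. In the ordinary tensor product $\mathcal O\ot\G$, set
\[
a_{ij}=\sum_{\alpha,\beta}M_{\alpha\beta}\,\xi^\alpha_i\xi^\beta_j.
\]

\begin{prop}\label{prop:test}
The matrix $(a_{ij})$ is right-quantum, and
\[
a_{ij}-a_{ji}=2u\,\xi_i\xi_j+2v\,\zeta_i\zeta_j+w\,(\xi_i\zeta_j+\zeta_i\xi_j)\ \in\ \mathcal F\ot\G.
\]
\end{prop}

\begin{proof}
Even elements of $\G$ are central, and interchanging two generators in a product changes its sign. Hence
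\[
[a_{ki},a_{lj}]-[a_{kj},a_{li}]
=\sum\big([M_{\alpha\beta},M_{\alpha'\beta'}]+[M_{\alpha\beta'},M_{\alpha'\beta}]\big)\,
\xi^\alpha_k\xi^\beta_i\xi^{\alpha'}_l\xi^{\beta'}_j,
\]
which is zero by \eqref{eq:M}. Likewise $a_{ij}-a_{ji}=\sum(M_{\alpha\beta}+M_{\beta\alpha})\xi_i^\alpha\xi_j^\beta$, and $\tau$ cancels in this expression.
\end{proof}

Let $B'$ be the skew-symmetric matrix over $\Bbbk\langle u,v\rangle\ot\G$ with entries
\[
b'_{ij}=u\,\xi_i\xi_j+v\,\zeta_i\zeta_j.
\]
For a polynomial $f$ in the $z_{ij}$ and a word $m$ in $u,v$, let $f[m]\in\G$ be the coefficient of $m$ in $f(B')$. It is an even element and depends only on the component of $f$ whose degree is the length of $m$. If $g,h$ are homogeneous and $m,m'$ have the corresponding lengths, then $(gh)[mm']=g[m]\,h[m']$.

Every element of $\G$ is uniquely of the form $\sum c_{KL}\,\xi_K\zeta_L$. We call the rank of the matrix $(c_{KL})$ its \emph{rank}. Rank is subadditive, and it does not increase under right multiplication by a polynomial in the $\zeta_i$.

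\begin{lemma}\label{lem:rank}
Let $A$ be the generic right-quantum matrix and suppose that $f(A-A^T)=\Pf(A-A^T)$. If $m$ is a word of length $n$ in which $u$ occurs $d$ times, then $f[m]$ has rank $\binom{2n}{2d}$.
\end{lemma}

\begin{proof}
Specialize $A$ to the matrix of Proposition \ref{prop:test}. Both sides of the identity then lie in $\mathcal F\ot\G$. Since $\mathcal F$ is free, we may apply the homomorphism $u\mapsto u/2$, $v\mapsto v/2$, $w\mapsto0$. We obtain $f(B')=\Pf(B')$.

Take the coefficient of $m$ in \eqref{eq:pf}. The factors $\xi_i\xi_j$ and $\zeta_i\zeta_j$ commute, and permuting pairs of positions does not change the sign of $\sigma$. Therefore
\begin{align*}
f[m]&=\frac1{2^nn!}\sum_\sigma\sgn(\sigma)\,\xi_{\sigma(1)}\cdots\xi_{\sigma(2d)}\,\zeta_{\sigma(2d+1)}\cdots\zeta_{\sigma(2n)}\\
&=\frac{(2d)!\,(2n-2d)!}{2^nn!}\sum_{|K|=2d}\pm\,\xi_K\,\zeta_{[2n]\setminus K}.\qedhere
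\end{align*}
\end{proof}

\subsection{Main results}

We begin with the negative answer for right-quantum matrices.

\begin{theorem}\label{thm:lower}
Let $\Bbbk$ have characteristic zero, let $A$ be the generic right-quantum matrix of size $2n$, and put $B=A-A^T$.
\begin{enumerate}
\item[$(a)$] Every ABP that computes $\Pf(B)$ from $B$ has size at least $\binom{2n}{2\lceil n/2\rceil}$. The smallest homogeneous one has size exactly $2^{2n-1}$.
\item[$(b)$] Every skew circuit that computes $\Pf(B)$ from $B$ has size at least $4^{c}/(c+1)$, where $c=\lfloor n/6\rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f$ be the polynomial computed and $S$ the size.

$(a)$ Fix $1\le d\le n$ and decompose $f^{(n)}$ as in Lemma \ref{lem:cut}$(a)$. Then
\[
f[u^dv^{n-d}]=\sum_sg_s[u^d]\,h_s[v^{n-d}].
\]
Here $g_s[u^d]$ involves only the $\xi_i$, and $h_s[v^{n-d}]$ only the $\zeta_i$. So each summand has rank at most one, and by Lemma \ref{lem:rank} there are at least $\binom{2n}{2d}$ summands. Taking $d=\lceil n/2\rceil$ gives the first claim.

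A homogeneous program must have levels $0,\dots,n$, because $f^{(n)}\neq0$. Level $d$ has at least $\binom{2n}{2d}$ vertices, and these numbers add up to $2^{2n-1}$. Conversely, $\Omega^k/k!=\frac1k\big(\Omega^{k-1}/(k-1)!\big)\Omega$ defines a homogeneous program whose vertices are the subsets of $[2n]$ of even size.

$(b)$ By Lemma \ref{lem:cut}$(b)$ there are homogeneous $h_1,\dots,h_S$ of degree $n-c$ such that $f^{(n)}$ is a linear combination of products $\alpha h_s\beta$. Here $\alpha$ and $\beta$ are monomials of degrees $e$ and $c-e$, for some $0\le e\le c$. For the word $m=v^cu^{n-2c}v^c$ we have
\[
(\alpha h_s\beta)[m]=h_s[v^{c-e}u^{n-2c}v^e]\cdot\alpha[v^e]\,\beta[v^{c-e}].
\]
The last two factors involve only the $\zeta_i$. Collecting the terms with the same $s$ and $e$, we find
\[
f[m]=\sum_{s=1}^S\sum_{e=0}^c h_s[v^{c-e}u^{n-2c}v^e]\cdot\eta_{s,e},
\]
where each $\eta_{s,e}$ is a polynomial in the $\zeta_i$. The first factor of each summand has degree $2c$ in the $\zeta_i$, hence rank at most $\binom{2n}{2c}$. By Lemma \ref{lem:rank}, the rank of $f[m]$ is $\binom{2n}{2n-4c}=\binom{2n}{4c}$. Thus
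\[
(c+1)S\ \ge\ \binom{2n}{4c}\Big/\binom{2n}{2c}=\prod_{t=2c+1}^{4c}\frac{2n-t+1}{t}\ \ge\ 2^{2c},
\]
since $3t\le12c\le2n$ for every $t$ in the product.
\end{proof}

For Cartier--Foata matrices, Cramer's rule holds once the product is replaced by the Jordan product. Recall that for $q=1$ and $B$ skew-symmetric, $\pa_i\Omega=\sum_jb_{ij}x_j$.

\begin{theorem}\label{thm:CF}
Let $\Bbbk$ have characteristic zero, and let $B$ be a skew-symmetric matrix of size $2n$ such that
\begin{equation}\label{eq:double}
[[\pa_i\Omega,\Omega],\Omega]=0\qquad\text{for all }i.
\end{equation}
Then a skew circuit of size $O(n^4)$ computes $\Pf(B)$ from $B$. Condition \eqref{eq:double} holds for $B=A-A^T$ whenever $A$ is a Cartier--Foata matrix.
\end{theorem}

\begin{proof}
Put $Y_i=\pa_i\Omega$ and $\Psi_k=\Omega^k/k!$. We have $\pa_i\Omega^k=\sum_{r=0}^{k-1}\Omega^rY_i\Omega^{k-1-r}$. By \eqref{eq:double}, consecutive terms of this sum always differ by $[\Omega,Y_i]\Omega^{k-2}$. Summing the arithmetic progression gives
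\[
\pa_i\Psi_k=\tfrac12\,(Y_i\Psi_{k-1}+\Psi_{k-1}Y_i).
\]
As each $x_j$ commutes with the even element $\Psi_{k-1}$, this is \eqref{eq:cramer} with $L^{(k)}_{ij}(a)=\frac12(b_{ij}a+ab_{ij})$. Corollary \ref{cor:programs}$(b)$ applies.

Let now $A$ be Cartier--Foata, and let $\A_j$ be the subalgebra generated by $a_{1j},\dots,a_{2n,j}$. Then $\Omega=\sum_j\Omega_j$ with $\Omega_j=\sum_ka_{kj}x_kx_j\in\A_j\ot\Lambda^2$. For $l\ne j$, the element $\Omega_l$ commutes with $\A_j\ot\Lambda$. Hence
\[
[[\pa_i\Omega,\Omega],\Omega]=\sum_j[[\pa_i\Omega_j,\Omega_j],\Omega_j].
\]
Every term of the $j$-th summand contains $x_j$ twice, so the sum is z. That is, it vanishes.
\end{proof}

Finally, for quantum skew-symmetric matrices Cramer's rule holds with the entries on the left.

\begin{theorem}\label{thm:quantum}
Let $\Bbbk$ be any field, $q\in\Bbbk^\times$, and $B$ a quantum skew-symmetric matrix of size $2n$. Then a homogeneous ABP of size at most $n^3+1$ computes $\Pf_q(B)$ from $B$.
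\end{theorem}

\begin{proof}
Put $\Psi_k=\sum_{|I|=2k}p_Ix_I$ and $Y_i=\sum_jb_{ij}x_j$. By Corollary \ref{cor:programs}$(a)$, it is enough to prove that
\begin{equation}\label{eq:laplace}
\pa_i\Psi_k=Y_i\Psi_{k-1}\qquad\text{for all }i\text{ and }k\ge1.
\end{equation}
For $k=1$, this is the rule $b_{ji}=-q\,b_{ij}$ for $i<j$, together with $b_{ii}=0$.

Let $k=2$ and $K=\{j_1<j_2<j_3\}$. The coefficient of $x_K$ in $Y_i\Psi_1$ is
\[
b_{ij_1}b_{j_2j_3}-q\,b_{ij_2}b_{j_1j_3}+q^2\,b_{ij_3}b_{j_1j_2}.
\]
If $i\in K$, rename the elements of $K$ as $1,2,3$. For $i=1,2,3$ the coefficient is, respectively,
\[
-q(b_{12}b_{13}-q\,b_{13}b_{12}),\qquad-q(b_{12}b_{23}-q\,b_{23}b_{12}),\qquad-q(b_{13}b_{23}-q\,b_{23}b_{13}),
\]
and these vanish by \eqref{eq:q3}. If $i\notin K$, rename the elements of $K\cup i$ as $1,2,3,4$. For $i=1$ the coefficient is $p=b_{12}b_{34}-q\,b_{13}b_{24}+q^2b_{14}b_{23}$. The relations \eqref{eq:q4} read
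\begin{gather*}
b_{23}b_{14}=b_{14}b_{23},\qquad b_{24}b_{13}=b_{13}b_{24}-(q-q^{-1})b_{14}b_{23},\\
b_{34}b_{12}=b_{12}b_{34}-(q-q^{-1})b_{13}b_{24}+(q^2-1)b_{14}b_{23}.
\end{gather*}
So for $i=2,3,4$ the coefficient is, respectively,
\begin{align*}
-q\,b_{12}b_{34}-q\,b_{23}b_{14}+q^2b_{24}b_{13}&=-q\,p,\\
-q\,b_{13}b_{24}+q^2b_{23}b_{14}+q^2b_{34}b_{12}&=q^2p,\\
-q\,b_{14}b_{23}+q^2b_{24}b_{13}-q^3b_{34}b_{12}&=-q^3p.
\end{align*}
These are the coefficients of $x_K$ in $\pa_i\Psi_2$.

We continue by induction on $k$. By \eqref{eq:dx}, there are scalars $c^{mr}_{lj}$ with $\pa_lx_j=\delta_{lj}+\sum_{m,r}c^{mr}_{lj}x_m\pa_r$. If $k\ge2$ and \eqref{eq:laplace} holds for $k-1$, it follows that
\begin{equation}\label{eq:Q}
\pa_l(Y_i\Psi_{k-1})=b_{il}\Psi_{k-1}+Q_{li}\Psi_{k-2},\qquad Q_{li}=\sum_{j,m,r}c^{mr}_{lj}\,b_{ij}\,x_mY_r.
\end{equation}
The element $Q_{li}$ does not depend on $k$. For $k=2$ the left side of \eqref{eq:Q} is $\pa_l\pa_i\Psi_2$. Hence \eqref{eq:dd}, together with $b_{ii}=0$ and $b_{il}=-q\,b_{li}$ for $l<i$, gives
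\[
Q_{ii}=0,\qquad Q_{li}=-q\,Q_{il}\quad(l<i).
\]
For $k\ge3$, equation \eqref{eq:Q} now shows that the elements $\omega_i=Y_i\Psi_{k-1}$ satisfy the hypotheses of Lemma \ref{lem:poincare}. By \eqref{eq:firstrow}, the element $\Psi$ of that lemma is $\Psi_k$. This proves \eqref{eq:laplace}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A closed-walk formula for the quantum Pfaffian}

Call $C=(s;j_1,\dots,j_{\ell-1})$, with $s\in[n]$ and all $j_r>2s$, a closed walk with head $s$ and length $\ell$. Its weight is
\[
b(C)=\gamma_{j_1}\cdots\gamma_{j_{\ell-1}}\;b_{2s-1,\,j_1}\,b_{\bar\jmath_1,\,j_2}\cdots b_{\bar\jmath_{\ell-1},\,2s},
\]
to be read as $b_{2s-1,2s}$ when $\ell=1$. Unfolding \eqref{eq:recP} and \eqref{eq:recW} gives
\[
\Pf_q(B)=\sum b(C_1)\cdots b(C_t),
\]
where the sum runs over the sequences of closed walks with increasing heads and total length $n$. For $n=2$ this is $b_{12}b_{34}+b_{13}b_{42}-q\,b_{14}b_{32}$. For $n\ge3$, terms with repeated indices appear and cancel. For instance, $b_{13}b_{43}b_{42}+b_{13}b_{42}b_{34}=0$ by \eqref{eq:q3}.

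\subsection{Sums of minors}

For a matrix $T=(t_{ki})$ of size $2m\times2n$, put
\begin{equation}\label{eq:minors}
b_{ij}=\sum_{r=1}^m\big(t_{2r-1,i}\,t_{2r,j}-q\,t_{2r-1,j}\,t_{2r,i}\big),\qquad i<j.
\end{equation}
If $T$ satisfies all the relations of the standard quantum matrix algebra, then these elements form a quantum skew-symmetric matrix \cite{No,St}. So Theorem \ref{thm:quantum} applies to them.

The right-quantum relations, which are half of those relations, do not suffice. Take $q=1$ and $m=2n$, let $A$ be the generic right-quantum matrix, and put $t_{2r-1,i}=\delta_{ri}$ and $t_{2r,j}=a_{rj}$. Then $T$ satisfies \eqref{eq:RQ}, and \eqref{eq:minors} becomes $a_{ij}-a_{ji}$. Hence the lower bounds of Theorem \ref{thm:lower} also hold for the matrix \eqref{eq:minors} attached to the generic right-quantum matrix of size $4n\times2n$.

\subsection{The orthogonal Lie algebra}

Let $\Bbbk$ have characteristic zero and let $(g_{ij})$ be a nondegenerate symmetric matrix of size $2n$. The corresponding orthogonal Lie algebra $\mathfrak o_{2n}$ is spanned by elements $F_{ij}=-F_{ji}$ with
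\[
[F_{ij},F_{kl}]=g_{jk}F_{il}-g_{ik}F_{jl}-g_{jl}F_{ik}+g_{il}F_{jk}.
\]
The element $\Pf(F)$ is central in $U(\mathfrak o_{2n})$ \cite{MN,IU}.

\begin{prop}\label{prop:o}
An ABP of size at most $n^3+1$ computes $\Pf(F)$ from $F$.
\end{prop}

\begin{proof}
Put $Y_i=\pa_i\Omega$ and $X_i=\sum_jg_{ij}x_j$. In $[Y_i,\Omega]=\frac12\sum_{j,k,l}[F_{ij},F_{kl}]x_jx_kx_l$, the terms with $g_{jk}$ and $g_{jl}$ vanish by symmetry. Each of the other two contributes $X_i\Omega$. So $[Y_i,\Omega]=2X_i\Omega$, and $\Omega^rY_i=(Y_i-2rX_i)\Omega^r$. Summing over $0\le r<k$ gives
\[
\pa_i\Omega^k=k\big(Y_i-(k-1)X_i\big)\Omega^{k-1}.
\]
Thus the elements $\Omega^k/k!$ form a Cramer system in which $L^{(k)}_{ij}$ is left multiplication by $F_{ij}-(k-1)g_{ij}$. Apply Corollary \ref{cor:programs}$(a)$.
\end{proof}

For $n=2$ the program gives
\[
\Pf(F)=(F_{12}-g_{12})F_{34}-(F_{13}-g_{13})F_{24}+(F_{14}-g_{14})F_{23}.
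\]

\subsection{The Feigin--Frenkel center}

In the enveloping algebra of $t^{-1}\mathfrak o_{2n}[t^{-1}]$, write $F_{ij}[r]=F_{ij}\ot t^r$, and define $\Omega[r]$ and $Y_i[r]$ accordingly. The element $\Pf(F[-1])$ is the Pfaffian generator of the Feigin--Frenkel center of type $D$ \cite{Mo}. The computation above gives $[Y_i[r],\Omega[s]]=2X_i\Omega[r+s]$. Since $\Omega[r]=\frac12\sum_ix_iY_i[r]$ and $\sum_ix_iX_i=0$, the elements $\Omega[r]$ commute with one another. Therefore $F[-1]$ satisfies \eqref{eq:double}, and by Theorem \ref{thm:CF} its Pfaffian has skew circuits of size $O(n^4)$.

We close with the cases that our methods leave undecided.

\begin{question}\label{q:open}
Let $A$ be right-quantum. Does $\Pf(A-A^T)$ have polynomial-size unrestricted circuits, or polynomial-size ABPs in the individual entries $a_{ij}$? In the second case the element $\tau$ of Proposition \ref{prop:test} no longer cancels, and the proof of Lemma \ref{lem:rank} does not apply. For Cartier--Foata matrices, can the skew circuits of Theorem \ref{thm:CF} be replaced by ABPs?
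\end{question}

\end{document}
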